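\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{A shorter tour through $n$ points in a square}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the shortest closed tour through an arbitrary set of $n$ points in
the unit square. We prove that its length is at most $1.279\sqrt n$ for large
$n$. The best previous constant, obtained by Karloff in 1989, was $1.39159$.
The conjectured constant is $1.0745\cdots$, and we do not reach it. The same
local inequality lowers the bound of Chung and Graham for the shortest
connected network from $0.995\sqrt n$ to $0.984\sqrt n$.
\end{abstract}

\section{Introduction}

Place $n$ points in a square of side $1$, with no restriction on their
positions. How long can the shortest closed tour through them be?

The question goes back to L.~Fejes T\'oth \cite{ft} in 1940. The maximum is
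asymptotic to $\alpha\sqrt n$ for a constant $\alpha$ \cite{ss}. A piece of the
triangular lattice shows that $\alpha\ge(4/3)^{1/4}=1.0745\cdots$, and this is
the conjectured value. After a first upper bound of Verblunsky \cite{ver}, Few
\cite{few} proved in 1955 that $\alpha\le\sqrt2=1.4142\cdots$. He cut the square
into strips and visited the points of each strip in order. His bound was found
again by Supowit, Reingold and Plaisted \cite{srp}. In 1989 Karloff \cite{kar}
lowered it to $1.39159$. This is the record reported in \cite{bcd}, and we know
of no later improvement.

Few also considered the shortest road, that is, the shortest connected network
containing the points, with junctions allowed anywhere. He bounded its length
by $\sqrt n+O(1)$. In 1981 Chung and Graham \cite{cg} placed the worst case
constant between $(3/4)^{1/4}=0.9306\cdots$ and $0.995$.

In this paper we prove the upper bounds $1.279$ for tours and $0.984$ for
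roads. The first removes more than a third of the gap between Karloff's bound
and the triangular lattice. We do not determine either constant, and the
optimality of the lattice remains open. The proof needs no computer.

Our terminology and one step, in section \ref{s:tri}, follow
the method of localizing potentials, which Kennedy \cite{ken}
used to find a densest packing with two sizes of discs. It derives from the
m-potentials of statistical mechanics \cite{hs} and is related to the cell
balancing of Heppes \cite{hep}. One writes the quantity to be bounded as a sum
of local terms. Bounding the terms one at a time is wasteful when the worst
local configurations cannot occur together in an extremal configuration. Such a
problem is called frustrated. One therefore adds a second local function whose
total has a known sign, and bounds the modified terms one at a time.

Our local objects are the rays that run from a point to the boundary of its
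Voronoi cell. We show that the mean length of a strip tour in a random
direction is at most an integral over these rays. Estimating it ray by ray
gives back exactly Few's constant. The worst rays are the very short and the
very long ones, but a set with only such rays has a short tour of another kind,
built from a spanning tree. This second tour supplies the localizing potential.

We treat only the worst case, and only ordinary length. For recent progress on
random points see \cite{dc}, and for sums of powers of the edge lengths see
\cite{bcd,gor}.

Section \ref{s:lp} sets up the method and states the theorem. Section
\ref{s:strip} bounds the strip tours and the corresponding roads. Sections
\ref{s:tree} and \ref{s:tri} show that the total of the potential has the right
sign. The local inequality is checked in section \ref{s:local}, and section
\ref{s:global} assembles the bounds.

\section{Localizing potentials}
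\label{s:lp}

Let $P$ be a set of $n$ points in $Q=[0,1]^2$. We write $L$ for the length of a
shortest closed tour through $P$ and $N$ for the length of a shortest road. All
constants in error terms are absolute.

Neither $L$ nor $N$ decreases when points are added. We divide each side of $Q$
into $\lceil n^{3/4}\rceil$ equal pieces of length $\eta$ and add the division
points, including the corners, to $P$. This changes $\sqrt n$ by $O(n^{1/4})$.
From now on $P$ is the enlarged set and $n$ is its size. We have
$n\eta=O(n^{1/4})$.

Let $V_p$ be the Voronoi cell of $p\in P$ in the whole plane. A \emph{ray} is a
pair $(p,u)$ with $p\in P$ and $u$ a unit vector. We identify it with the half
line from $p$ in direction $u$. Its \emph{length} $\rho$ is the length of the
part of this half line in $V_p\cap Q$. Let $\mu$ be the product of counting
measure on $P$ and the uniform probability measure on directions. The sets
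$V_p\cap Q$ are convex and tile $Q$, so polar coordinates give
\begin{equation}
\int d\mu=n,\qquad \int\rho^2\,d\mu=\frac1\pi. \label{moments}
\end{equation}

In section \ref{s:strip} we prove that for every $r\in(0,1)$
\begin{equation}
L\le r\int S(\rho/r)\,d\mu+O(1), \label{strip}
\end{equation}
where
\begin{equation}
S(t)=\begin{cases}1+t^2,&0\le t\le1,\\[2pt]
t^2\arccos(1/t)+2t-\sqrt{t^2-1},&t\ge1.\end{cases} \label{Sdef}
\end{equation}
Suppose that $S(t)\le a+bt^2$ for all $t$. Then (\ref{moments}) and the best
choice of $r$ give $L\le2\sqrt{abn/\pi}+O(1)$. If we could ignore $t>1$, we
would take $a=b=1$ and obtain the constant $2/\sqrt\pi=1.128\cdots$. However,
$S(0)=1$ and $S(t)/t^2\to\pi/2$ as $t\to\infty$. So we need $a\ge1$ and
$b\ge\pi/2$, and the constant is at least $\sqrt2$. This is the frustration we
must relieve.

Our localizing potential is the function on rays
\[
F=\frac9\pi\,\rho-\frac Ln .
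\]
We need two properties. The global one is that its total is non-negative up to
boundary effects,
\begin{equation}
\int F\,d\mu\ge-O(n^{1/4}). \label{global}
\end{equation}
This allows us to add $\frac\pi{12}\int F\,d\mu$ to the right side of
(\ref{strip}), which replaces $S(t)$ by $S(t)+\frac34t$ and moves a multiple of
$L$ to the left. The local property is that the \emph{excess}
\begin{equation}
E(t)=a+bt^2-S(t)-\tfrac34t \label{excess}
\end{equation}
is non-negative for all $t\ge0$.

\begin{theorem}
Inequalities (\ref{strip}) and (\ref{global}) hold, and the excess is
non-negative for $a=1.201$ and $b=1.703$. For all sufficiently large $n$, every
set of $n$ points in the unit square has a closed tour of length at most
$1.279\sqrt n$ and a road of length at most $0.984\sqrt n$.
\end{theorem}

\section{The cost of the strip tours}
\label{s:strip}

The tours in this section are those of Few \cite{few}, taken in a random
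direction. That one gains by cutting corners in them is an idea of Karloff
\cite{kar}. We measure the gain with the Voronoi cells met by a line. A related
use of these cells, for routing among random points, appears in \cite{btz}.

Let $Q_r$ be the set of points within distance $r$ of $Q$. Take a family of
parallel lines with spacing $2r$, whose direction and offset are uniform. A
point $p\in P$ \emph{belongs} to a line if its distance from the line is less
than $r$. We denote this distance by $y_p$ and call the projection of $p$ onto
the line its \emph{foot}. With probability one, every point belongs to exactly
one line, all $y_p$ are positive, the feet are distinct, and no line contains an
edge of a Voronoi cell. The mean of $y_p$ is $r/2$.

Fix a line of the family that meets $Q_r$, and let $I$ be the intersection. For
$z\in I$, let $c_p(z)$ be the absolute value of the cosine of the angle between
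$z-p$ and the line. All but finitely many $z\in I$ have a unique nearest point
$v\in P$. We put
\[
g(z)=\begin{cases}c_v(z)&\text{if $v$ belongs to the line,}\\
1&\text{otherwise.}\end{cases}
\]

Suppose that some point belongs to the line. We claim that $I$ can be cut into
intervals $I_p$, one for each such point, so that $I_p$ contains the foot of $p$
and
\begin{equation}
c_p(z)\le g(z)\qquad\text{for almost all }z\in I_p. \label{cos}
\end{equation}
Let $p$ and $q$ have consecutive feet. As $z$ moves from the first foot to the
second, $c_p$ increases from $0$ and $c_q$ decreases to $0$. We cut where they
are equal. Between the two feet the claim then reads $\min(c_p,c_q)\le g$.

This is trivial unless the nearest point $v$ belongs to the line. In that case
the foot of $v$ is not strictly between the other two. Suppose it is on the same
side of $z$ as the foot of $p$. Then it is at least as far from $z$ as the foot
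of $p$, while $|z-v|\le|z-p|$. Each cosine is the distance to the foot divided
by the distance to the point, so $c_v(z)\ge c_p(z)$. On the other side we get
$c_v(z)\ge c_q(z)$. The same comparison applies before the first foot and after
the last one. This proves (\ref{cos}).

Let $A$ and $B$ be the endpoints of $I_p$. On each side of the foot, $|z-p|$
starts at $y_p$ and grows at the rate $c_p(z)$. Hence
\begin{equation}
|A-p|+|p-B|=2y_p+\int_{I_p}c_p . \label{hat}
\end{equation}
We replace each $I_p$ by the two segments $Ap$ and $pB$. If no point belongs to
the line, then $g=1$ and we keep $I$. In both cases we get a path which joins
the ends of $I$, visits the points belonging to the line, and has length at most
$2\sum y_p+\int_I g$.

The ends of all these paths divide the boundary of $Q_r$ into an even number of
arcs. Add all the arcs, together with a second copy of every other one. This
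costs $O(1)$ and produces a connected graph with even degrees. An Euler circuit
of it can be shortened to a tour. Therefore
\begin{equation}
L\le2\sum_{p\in P}y_p+\sum_I\int_I g+O(1). \label{onefamily}
\end{equation}

We now average. The value $g(z)$ depends only on $z$ and the direction of the
lines. So averaging over the offset turns $\sum_I\int_I g$ into
$\frac1{2r}\int_{Q_r}g$. Since $0\le g\le1$ and $Q_r\setminus Q$ has area
$4r+\pi r^2$, the part outside $Q$ is $O(1)$.

Let $z\in Q$ be at distance $rs$ from its nearest point $v$. The angle $\theta$
between $z-v$ and the lines is uniform on $[0,\pi/2]$, and $v$ belongs to the
line through $z$ exactly when $s\sin\theta<1$. So the mean of $g(z)$ over
directions is
\begin{equation}
G(s)=\begin{cases}2/\pi,&s\le1,\\[2pt]
\frac2\pi\left(\frac1s+\arccos\frac1s\right),&s\ge1.\end{cases} \label{Gdef}
\end{equation}
We check in appendix \ref{a:formulae} that $S(t)=1+\pi\int_0^t sG(s)\,ds$. Using
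polar coordinates in each $V_p\cap Q$, we find that the mean of
$\sum_I\int_I g$ is
\begin{equation}
r\int\bigl(S(\rho/r)-1\bigr)\,d\mu+O(1). \label{meang}
\end{equation}
The mean of $2\sum y_p$ is $rn$. With (\ref{onefamily}) this proves
(\ref{strip}).

For a road we need only connect $A$, $B$ and $p$. By appendix \ref{a:three} and
(\ref{hat}), this can be done with length at most
\[
y_p+|A-B|-\tfrac19\bigl(|A-B|+2y_p-|A-p|-|p-B|\bigr)
=y_p+\int_{I_p}\bigl(\tfrac89+\tfrac19c_p\bigr).
\]
We use (\ref{cos}), join the networks of the different lines by the boundary of
$Q_r$, and average. The mean total length of the segments $I$ is
$\frac1{2r}+O(1)$. By (\ref{meang}) we obtain
\begin{equation}
9N\le\frac72\,rn+\frac4r+r\int S(\rho/r)\,d\mu+O(1). \label{striproad}
\end{equation}

\section{The tree localizing potential}
\label{s:tree}

We turn to (\ref{global}). Throughout this section we omit finitely many
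directions $u$. For the remaining ones, no ray meets a vertex of its cell and
the numbers $p\cdot u$, $p\in P$, are distinct. The largest of them occurs at a
corner of $Q$, which we call the root.

The half line $(p,u)$ leaves $V_p$ exactly when some point of $P$ lies further
than $p$ in direction $u$, that is, when $p$ is not the root. It then enters a
cell $V_q$, and we call $q$ the \emph{successor} of $p$. Let $\ell=|p-q|$, and
let $\psi$ be the angle between $u$ and $q-p$. The half line crosses the
bisector of $p$ and $q$, so $|\psi|<\pi/2$ and $q\cdot u>p\cdot u$. For the root
we set $\ell=\psi=0$. Define
\[
W=\int\ell\,d\mu .
\]
For a fixed $u$, following successors always leads to the root. So the edges
joining points to their successors form a spanning tree. The mean length of
these trees is $W$. Thus $P$ has a spanning tree of length at most $W$, and
\begin{equation}
N\le W. \label{NW}
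\end{equation}

We convert this tree into a tour by the method of Christofides and Serdyukov
\cite{chr,ser}, in the form given by Wolsey \cite{wol}. It rests on the
following theorem of Edmonds and Johnson \cite{ej}. Let the edges of a complete
graph have lengths $\ell_e\ge0$, and let $J$ be a set of vertices of even size.
Suppose that weights $w_e\ge0$ give total weight at least $1$ to the edges
leaving $X$, for every vertex set $X$ with $|X\cap J|$ odd. Then there is a set
of edges of total length at most $\sum w_e\ell_e$ whose vertices of odd degree
are exactly those of $J$.

For a pair $e=\{p,q\}$, let $x_e$ be the measure of the rays at $p$ with
successor $q$, plus the measure of the rays at $q$ with successor $p$. Then
$W=\sum x_e\ell_e$. The two parts of $x_e$ are equal, because reflection in the
bisector exchanges $p$ and $q$ and fixes $V_p\cap V_q$.

Let $X\subset P$ be nonempty and contain no corner. For each $u$, the point of
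$X$ furthest in direction $u$ has a successor outside $X$. So the rays leading
out of $X$ have measure at least $1$, and by symmetry so do the rays leading
into $X$. Hence
\begin{equation}
\sum_{e\text{ leaving }X}x_e\ge2. \label{cut}
\end{equation}
This is a form of Rivin's inequality for the dihedral angles of ideal polyhedra
\cite{riv}, whose consequences for Delaunay graphs were studied in \cite{ds}.

Passing to the complement, (\ref{cut}) also holds for proper subsets of $P$ that
contain all four corners. If $X$ contains some corners but not all, then at
least two edges of the cycle through the four corners leave $X$. We may
therefore take $w_e=x_e/2$, increased by $1/2$ on the edges of this cycle. Let
$J$ be the set of vertices of odd degree in our tree. Adding the edges given by
the theorem makes all degrees even. It follows that
\begin{equation}
L\le\tfrac32W+2. \label{LW}
\end{equation}

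In the next section we prove
\begin{equation}
W\le\frac6\pi\int\rho\,d\mu+O(n^{1/4}). \label{Wrho}
\end{equation}
Together with (\ref{LW}), this gives (\ref{global}).

\section{The edge and vertex potentials}
\label{s:tri}

Apart from boundary effects, $\ell=2\rho\cos\psi$. So (\ref{Wrho}) is false for a
single ray with small $\psi$, and we again need to localize. We first show that
\begin{equation}
\int\ell\left(\frac3\pi-\cos\psi\right)d\mu\ge0. \label{avgcos}
\end{equation}

Take a Delaunay triangulation of $P$. Consider an edge $pq$ of length $\ell$,
and let $\phi,\phi'$ be the angles opposite to it in its two triangles. The
centers of their circumcircles lie at signed distances $d=\frac\ell2\cot\phi$
and $d'=\frac\ell2\cot\phi'$ from the edge, each measured towards its own
triangle. The Delaunay property says that $d+d'\ge0$, and $V_p\cap V_q$ is the
segment between the two centers. So for the rays at $p$ with successor $q$, the
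signed angle $\psi$ runs from $-(\pi/2-\phi')$ to $\pi/2-\phi$. For an edge on
the boundary of $Q$ the same holds with $\phi'=0$. Pairs that are not edges of
the triangulation carry no measure.

Counting the rays from both ends, the contribution of $pq$ to (\ref{avgcos}) is
\[
\frac{\ell}{\pi}\bigl(f(\phi)+f(\phi')\bigr),\qquad
f(\phi)=\frac3\pi\left(\frac\pi2-\phi\right)-\cos\phi .
\]
Like the edge potentials of \cite{ken}, the term $\ell f(\phi)$ is an odd
function of the signed distance $d$, and we assign it to its triangle. The
boundary terms left over are positive, since $f(0)=1/2$. It is thus enough to
prove that
\[
D(T)=\sum_{i=0}^2\ell_if(\phi_i)\ge0
\]
for every triangle $T$ with sides $\ell_i$ and opposite angles $\phi_i$.

Let $r_T$ be the inradius. By (\ref{id1}) and (\ref{id2}) in appendix
\ref{a:formulae},
\[
D(T)=r_T\sum_{i=0}^2h(\phi_i),\qquad
h(\phi)=\frac3\pi\,\phi\cot\frac\phi2-2\sin\phi .
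\]
We have $h(\pi/3)=0$ and $h'(\pi/3)=-m$, where $m=3-3\sqrt3/\pi=1.346\cdots$.
To each term we add the vertex potential $m(\phi_i-\pi/3)$, which sums to zero
over the triangle. It remains to show that
\begin{equation}
h(\phi)+m(\phi-\pi/3)\ge0\qquad(0<\phi<\pi). \label{vertex}
\end{equation}

Put $\theta=\phi/2$. Since $\theta\cot\theta\ge\cos\theta\ge\cos^2\theta$,
\[
h''(\phi)=\frac3\pi\,\frac{\theta\cot\theta-1}{\sin^2\theta}+2\sin\phi
\ge2\sin\phi-\frac3\pi .
\]
So $h$ is convex on $[\pi/6,5\pi/6]$, where (\ref{vertex}) says that it lies
above its tangent at $\pi/3$. For $\phi\ge5\pi/6$ we have $h\ge-1$, and the
potential exceeds $2$. For $\phi\le\pi/6$ we have
$\frac3\pi\phi\cot\theta\ge\frac6\pi\cos\frac\pi{12}>1.84$. The left side of
(\ref{vertex}) is then at least
\[
1.84-(2-m)\phi-m\pi/3\ \ge\ 1.84-(2+m)\pi/6\ >\ 0 .
\]
This proves (\ref{vertex}), and with it (\ref{avgcos}).

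Now let $\lambda=\pi/3$. If a half line leaves its cell at a point of $Q$, then
\[
2\rho=\frac{\ell}{\cos\psi}\ge\ell\,(2\lambda-\lambda^2\cos\psi),
\]
because $(1-\lambda\cos\psi)^2\ge0$. For all other rays $\ell\le\eta$ by appendix
\ref{a:boundary}, so the right side is at most $3\eta$. Integrating and using
(\ref{avgcos}),
\[
2\int\rho\,d\mu+3n\eta\ \ge\ 2\lambda W-\lambda^2\cdot\frac3\pi\,W\ =\ \frac\pi3\,W .
\]
This is (\ref{Wrho}).

\section{Local proof that the excess is non-negative}
\label{s:local}

Take $a=1.201$ and $b=1.703$. For $t\ge1$ write $S(t)=\frac\pi2t^2+\kappa(t)$.
In appendix \ref{a:formulae} we show that $\kappa$ is convex and decreasing, and
that $t\kappa(t)$ is decreasing. We have
\[
\kappa(1)=2-\frac\pi2<0.43,\qquad
\kappa(2)=4-\sqrt3-\frac{2\pi}3<0.174,
\]
and so $\kappa(3)\le\frac23\kappa(2)<0.116$. It follows that $\kappa(t)$ is at
most $0.686-0.256t$ on $[1,2]$, at most $0.29-0.058t$ on $[2,3]$, and at most
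$0.116$ for $t\ge3$.

Since $b-\pi/2>0.132$, the excess (\ref{excess}) is bounded below on each range
by the following quadratic.
\[
\begin{array}{c|c|c}
\text{range}&\text{lower bound for }E(t)&\text{discriminant}\\ \hline
0\le t\le1&0.201-0.750\,t+0.703\,t^2&-0.002712\\
1\le t\le2&0.515-0.494\,t+0.132\,t^2&-0.027884\\
2\le t\le3&0.911-0.692\,t+0.132\,t^2&-0.002144\\
3\le t&1.085-0.750\,t+0.132\,t^2&-0.010380
\end{array}
\]
All four discriminants are negative, so $E(t)>0$ for every $t\ge0$.

\section{Global proof of the bounds}
\label{s:global}

Integrating $E(\rho/r)\ge0$ and using (\ref{moments}) gives
\begin{equation}
r\int S(\rho/r)\,d\mu+\frac34\int\rho\,d\mu\le arn+\frac b{\pi r}. \label{sum}
\end{equation}
By (\ref{strip}) and (\ref{global}), the left side is at least
$(1+\pi/12)L-O(n^{1/4})$. We choose $r=\sqrt{b/(\pi an)}$ and obtain
\[
L\le\frac{2\sqrt{ab/\pi}}{1+\pi/12}\,\sqrt n+O(n^{1/4})
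=1.2789\cdots\sqrt n+O(n^{1/4}).
\]

For roads, (\ref{NW}) and (\ref{Wrho}) give
$\frac\pi8N\le\frac34\int\rho\,d\mu+O(n^{1/4})$. We add this to
(\ref{striproad}) and apply (\ref{sum}). The result is
\[
\left(9+\frac\pi8\right)N\le\left(\frac72+a\right)rn
+\left(4+\frac b\pi\right)\frac1r+O(n^{1/4}).
\]
Choosing $r$ so that the two main terms are equal,
\[
N\le\frac{2\sqrt{(7/2+a)(4+b/\pi)}}{9+\pi/8}\,\sqrt n+O(n^{1/4})
=0.9839\cdots\sqrt n+O(n^{1/4}).
\]
Returning to the original set changes only the error terms. The two constants
are strictly less than $1.279$ and $0.984$, so the theorem follows.

\appendix

\section{Formulae}
\label{a:formulae}

For $t\le1$ we have $S'(t)=2t$. For $t>1$, differentiating (\ref{Sdef}) gives
$S'(t)=2+2t\arccos(1/t)$. In both cases $S'(t)=\pi tG(t)$ by (\ref{Gdef}). Since
$S$ is continuous and $S(0)=1$, we get $S(t)=1+\pi\int_0^tsG(s)\,ds$.

For $t\ge1$,
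\[
\kappa(t)=2t-\sqrt{t^2-1}-t^2\arcsin\frac1t,\qquad
\kappa'(t)=2-2t\arcsin\frac1t,
\]
and $\kappa(t)\to0$ as $t\to\infty$. The Taylor series of the arcsine has the
form $\arcsin s=s+\sum_{j\ge1}\gamma_js^{2j+1}$ with $\gamma_j>0$. Integrating
$\kappa'$ term by term,
\[
\kappa(t)=\sum_{j\ge1}\frac{2\gamma_j}{2j-1}\,t^{1-2j}.
\]
Every term is convex and decreasing, and is non-increasing after multiplication
by $t$. This gives the properties used in section \ref{s:local}.

Now consider a triangle $T$ with inradius $r_T$, circumradius $R$ and area
$|T|$. For $\{i,j,k\}=\{0,1,2\}$ we have $\pi-2\phi_i=\phi_j+\phi_k-\phi_i$ and
$\ell_j+\ell_k-\ell_i=2r_T\cot(\phi_i/2)$. Hence
\begin{equation}
\sum_i\ell_i\left(\frac\pi2-\phi_i\right)
=\frac12\sum_i\phi_i(\ell_j+\ell_k-\ell_i)
=r_T\sum_i\phi_i\cot\frac{\phi_i}2. \label{id1}
\end{equation}
The signed distances $d_i=R\cos\phi_i$ satisfy
$\sum\ell_id_i=2|T|=r_T\sum\ell_i$. Since $\ell_i=2R\sin\phi_i$, this gives
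\begin{equation}
\sum_i\ell_i\cos\phi_i=2r_T\sum_i\sin\phi_i. \label{id2}
\end{equation}

\section{Rays that leave the square}
\label{a:boundary}

Suppose that a half line from $p$ passes into $V_q$ at a point $z\notin Q$. We
show that $|p-q|\le\eta$. Let $z'$ be the point of $Q$ nearest to $z$. One of the
added division points, say $v$, has $|v-z'|\le\eta/2$ and $v-z'$ perpendicular to
$z-z'$. (If $z'$ is a corner, take $v=z'$.) Since $Q$ is convex and $z\in V_p$,
\[
|p-z'|^2+|z'-z|^2\le|p-z|^2\le|v-z|^2\le\eta^2/4+|z'-z|^2 .
\]
So $|p-z'|\le\eta/2$. The same holds for $q$, and the claim follows.

\section{Roads through three points}
\label{a:three}

Let $A=(-s_1,0)$, $B=(s_2,0)$ and $p=(0,y)$, where $y>0$. By symmetry we may
assume $0\le s_1\le s_2$. Put $\sigma_i=s_i+y-\sqrt{s_i^2+y^2}$. We show that the
three points can be connected with length at most
\begin{equation}
y+s_1+s_2-\tfrac19(\sigma_1+\sigma_2). \label{three}
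\end{equation}
Let $\beta_1$ and $\beta_2$ be the angles of the triangle at $A$ and $B$. Neither
exceeds $\pi/2$.

First suppose that the angle at $p$ exceeds $2\pi/3$. Then
$\beta_1+\beta_2<\pi/3$. Since $\sigma_i=y(1-\tan(\beta_i/2))$,
\[
\sigma_1+\sigma_2\ge y\left(2-\tan\frac\pi6\right)>\frac98\,y .
\]
The sides $Ap$ and $pB$ have total length $2y+s_1+s_2-\sigma_1-\sigma_2$, which
is therefore at most (\ref{three}).

Otherwise no angle exceeds $2\pi/3$, and we join the three points to their
Fermat--Torricelli point. The length of this road is the distance from $p$ to the
apex of the equilateral triangle erected on the other side of $AB$. It equals
\[
\sqrt{\Bigl(y+\tfrac{\sqrt3}2(s_1+s_2)\Bigr)^2+\tfrac14(s_2-s_1)^2}
\ \le\ \tfrac{\sqrt3}2s_1+\sqrt{y^2+\sqrt3\,ys_2+s_2^2}.
\]
As $\sigma_1\le s_1$, we have $s_1-\frac{\sqrt3}2s_1\ge\sigma_1/9$. Also
\[
y+s_2-\sqrt{y^2+\sqrt3\,ys_2+s_2^2}\ \ge\ \frac{2-\sqrt3}2\cdot\frac{ys_2}{y+s_2},
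\]
while
\[
\sigma_2=\frac{2ys_2}{y+s_2+\sqrt{y^2+s_2^2}}\ \le\ \frac2{1.7}\cdot\frac{ys_2}{y+s_2}.
\]
Since $1.7(2-\sqrt3)/4>1/9$, the length is again at most (\ref{three}).

\begin{thebibliography}{99}

\bibitem{btz} F. Baccelli, K. Tchoumatchenko, S. Zuyev, Markov paths on the
Poisson--Delaunay graph with applications to routeing in mobile networks,
\emph{Adv. Appl. Probab.} 32 (2000), 1--18.

\bibitem{bcd} J. Balogh, F. C. Clemen, A. Dumitrescu, On a traveling salesman
problem for points in the unit cube, arXiv:2310.02839.

\bibitem{chr} N. Christofides, Worst-case analysis of a new heuristic for the
travelling salesman problem, Report 388, Carnegie Mellon University, 1976.

\bibitem{cg} F. R. K. Chung, R. L. Graham, On Steiner trees for bounded point
sets, \emph{Geom. Dedicata} 11 (1981), 353--361.

\bibitem{ds} M. B. Dillencourt, W. D. Smith, Graph-theoretical conditions for
inscribability and Delaunay realizability, \emph{Discrete Math.} 161 (1996),
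63--77.

\bibitem{dc} Z. Dong, J. Cao, New bounds for the Euclidean TSP constant,
arXiv:2610.02809.

\bibitem{ej} J. Edmonds, E. L. Johnson, Matching, Euler tours and the Chinese
postman, \emph{Math. Programming} 5 (1973), 88--124.

\bibitem{ft} L. Fejes T\'oth, \"Uber einen geometrischen Satz, \emph{Math. Z.} 46
(1940), 83--85.

\bibitem{few} L. Few, The shortest path and the shortest road through $n$
points, \emph{Mathematika} 2 (1955), 141--144.

\bibitem{gor} A. Gordeev, Bollob\'as--Meir TSP conjecture holds asymptotically,
arXiv:2603.22010.

\bibitem{hep} A. Heppes, Some densest two-size disc packings in the plane,
\emph{Discrete Comput. Geom.} 30 (2003), 241--262.

\bibitem{hs} W. Holszty\'nski, J. Slawny, Peierls condition and number of ground
states, \emph{Comm. Math. Phys.} 61 (1978), 177--190.

\bibitem{kar} H. J. Karloff, How long can a Euclidean traveling salesman tour
be?, \emph{SIAM J. Discrete Math.} 2 (1989), 91--99.

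\bibitem{ken} T. Kennedy, A densest compact planar packing with two sizes of
discs, arXiv preprint, December 2004.

\bibitem{riv} I. Rivin, A characterization of ideal polyhedra in hyperbolic
3-space, \emph{Ann. of Math.} 143 (1996), 51--70.

\bibitem{ser} A. I. Serdyukov, On some extremal walks in graphs (in Russian),
\emph{Upravlyaemye Sistemy} 17 (1978), 76--79.

\bibitem{ss} J. M. Steele, T. L. Snyder, Worst-case growth rates of some
classical problems of combinatorial optimization, \emph{SIAM J. Comput.} 18
(1989), 278--287.

\bibitem{srp} K. J. Supowit, E. M. Reingold, D. A. Plaisted, The traveling
salesman problem and minimum matching in the unit square, \emph{SIAM J. Comput.}
12 (1983), 144--156.

\bibitem{ver} S. Verblunsky, On the shortest path through a number of points,
\emph{Proc. Amer. Math. Soc.} 2 (1951), 904--913.

\bibitem{wol} L. A. Wolsey, Heuristic analysis, linear programming and branch
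and bound, \emph{Math. Programming Study} 13 (1980), 121--134.

\end{thebibliography}

\end{document}
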